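\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{crl}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\ka}{\kappa}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\XB}{\mathcal{XB}(\G)}
\newcommand{\B}{\mathcal{B}(\G)}
\newcommand{\UB}{\mathcal{UB}(\G)}
\newcommand{\Xtw}{X(\g,\G)^{tw}}
\newcommand{\Ytw}{Y(\g,\G)^{tw}}
\newcommand{\tY}{\widetilde{Y}(\g,\G)^{tw}}
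\newcommand{\Zev}{Z_{\mathrm{ev}}}
\newcommand{\Zodd}{Z_{\mathrm{odd}}}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the structure theorem\\[.3em] for twisted Yangians of types B, C, D}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guay and Regelskis presented the twisted Yangians of types B, C, D by a reflection equation with symmetry and unitarity relations, and found their Poincar\'e--Birkhoff--Witt bases and their centres. We give a short proof of these results, the same for all symmetric pairs. The algebra defined by the reflection equation alone is embedded in the extended Yangian by linearizing that equation at two poles. The symmetry and unitarity relations then become conditions on one central series.
\end{abstract}

\tableofcontents

\section{Introduction}

A twisted Yangian has two descriptions, as a coideal subalgebra of a Yangian and as a quotient of one of E.~Sklyanin's reflection algebras \cite{Sk}. Their equivalence goes back to G.~Olshanskii in types AI and AII \cite{Ol,MNO}, and to A.~Molev and E.~Ragoucy in type AIII \cite{MoRa}.

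The orthogonal and symplectic Lie algebras $\g$ were treated by N.~Guay and V.~Regelskis \cite{GR}. To an involution $\rho=\mathrm{Ad}(\G)$ they attach a subalgebra $\Xtw$ of the extended Yangian $X(\g)$, a quotient $\Ytw$ of this subalgebra, and a subalgebra $\tY$ of the Yangian. On the other side there are three abstract algebras: $\XB$ is defined by the reflection equation, $\B$ by adding a symmetry relation, and $\UB$ by adding unitarity as well. Their structure theorem says that
\begin{equation}\label{main}
\begin{gathered}
\XB\cong\C[y_1,y_2,y_3,\ldots]\ot\tY,\\
\B\cong\Xtw\cong\C[y_2,y_4,\ldots]\ot\tY,\qquad
\UB\cong\Ytw\cong\tY,
\end{gathered}
\end{equation}
that $\gr\tY$ is the enveloping algebra of the twisted current algebra $\g[x]^\rho$, and that $\tY$ has trivial centre.

The later works known to us, such as \cite{GRW} on representations and \cite{Re} on current presentations, take this theorem from \cite{GR}. K.~Lu \cite{Lu} has recently given a uniform proof of a Poincar\'e--Birkhoff--Witt Theorem for coideal subalgebras in Drinfeld's $J$-presentation, using affine Serre relations. To identify the algebras above with his, one must already know their classical limit.

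Our aim is a short proof of the whole structure theorem. In \cite{GR}, the algebra $\XB$ comes last, after two central series have been constructed and split off. We begin with it. The linear terms of the reflection equation at $u+v=0$ and $u+v=\ka$ say that a certain numerical matrix commutes with the operators $P$ and $Q$. This gives a spanning set of $\XB$ (Proposition \ref{P:span}) whose image in $X(\g)$ is linearly independent. The first isomorphism in \eqref{main} and the description of $\gr\tY$ follow together (Theorem \ref{T:XB}), and the other isomorphisms are obtained by setting some of the $y_r$ equal to zero (Theorem \ref{T:iso}). The bases, the centres and the quantum contraction are treated in Theorems \ref{T:PBW}, \ref{T:centre} and \ref{T:cd}.

Several computations of \cite{GR} are not needed in this order. We do not write the reflection equation in components or compute Lie brackets from it. We need no separate argument that $\mathsf{S}(u)\mathsf{S}(-u)$ is a scalar matrix in $\B$, that the two series are central, or that they split off as tensor factors. In addition, two residues replace the lists of identities that verify the numerical solution of the reflection equation, and the centre is found without case analysis. Cartan's list is used only to write out the index sets of the bases. We recover Theorems 3.1, 3.2, 4.1, 4.2 and 5.1--5.4, Proposition 3.3 and Corollaries 3.4--3.6 of \cite{GR}. The coproduct formula and its classical limit \cite[Proposition 3.2, Theorem 3.3]{GR} are separate statements, which we do not revisit.

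No result of \cite{GR} is assumed. We quote only the structure of the untwisted algebra $X(\g)$ from \cite{AMR}, which is also the starting point of \cite{GR}. Several ideas are borrowed. Comparing a spanning set with its image in a Yangian, and the filtration used to find that set, are familiar from type A \cite{MNO,MoRa}. The two poles are the ones at which central series are constructed in \cite[Propositions 4.1, 5.1]{GR}; our observation is that their linear terms suffice. The factorization of the generating matrix of $\XB$ by a single central series is deduced from the results of \cite{GR} in \cite[Section 2]{Re}, and has untwisted counterparts in \cite{AMR,We}. Other sources are named where they are used.

\section{Extended Yangian}

We keep the notation of \cite{AMR,GR}. Thus $\g$ is $\mathfrak{so}_N$ with $N\ge3$ or $\mathfrak{sp}_N$ with $N\ge 2$ even, and in a double sign the upper one belongs to $\mathfrak{so}_N$. Put $n=\lfloor N/2\rfloor$ and $\ka=N/2\mp1\ne0$. Matrix indices run from $-n$ to $n$, omitting $0$ if $N$ is even. Let $\theta_{ij}=1$ for $\mathfrak{so}_N$ and $\theta_{ij}=\mathrm{sign}(ij)$ for $\mathfrak{sp}_N$, and define $E_{ij}^t=\theta_{ij}E_{-j,-i}$. Then $\g=\{A\,|\,A^t=-A\}$ is spanned by the matrices $F_{ij}=E_{ij}-E_{ij}^t$. Set
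\[
P=\sum_{i,j}E_{ij}\ot E_{ji},\qquad Q=\sum_{i,j}\theta_{ij}E_{ij}\ot E_{-i,-j},\qquad R(u)=I-\frac Pu+\frac Q{u-\ka}.
\]
For a matrix $A$ with entries in any algebra, write $A_1=A\ot I$ and $A_2=I\ot A$. The definitions give
\begin{equation}\label{PQ}
\begin{gathered}
P^2=I,\qquad PA_1=A_2P,\qquad PQ=QP=\pm Q,\\
A_1Q=A_2^tQ,\qquad QA_1=QA_2^t,\qquad QA_1Q=QA_2Q=\tr(A)\,Q,
\end{gathered}
\end{equation}
and $A_2Q=0$ only if $A=0$. We also put $\langle A,B\rangle=-\frac12\tr(AB)$.

\begin{defn}[\cite{AACFR,AMR}]
The extended Yangian $X(\g)$ is generated by the entries $t_{ij}^{(r)}$ of the coefficients of $T(u)=I+\sum_{r\ge1}T^{(r)}u^{-r}$, subject to
\begin{equation}\label{RTT}
R(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u-v).
\end{equation}
It is filtered by $\deg t_{ij}^{(r)}=r-1$, and its subalgebras carry the induced filtration.
\end{defn}

As usual, identities in $u$ and $v$ are understood after clearing denominators. By \cite[Section 2]{AMR}, $T(u)\,T^t(u+\ka)=z(u)\,I$ for a central series $z(u)$ with constant term $1$. Define central elements $y_r$ and a matrix $\T(u)$ by
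\[
y(u)=\exp\sum_{r\ge1}y_ru^{-r},\qquad y(u)\,y(u+\ka)=z(u),\qquad \T(u)=y(u)^{-1}T(u).
\]
Then $\T(u)$ satisfies \eqref{RTT} and $\T^t(u+\ka)=\T(u)^{-1}$. The entries $\tau^{(r)}_{ij}$ of its coefficients $\T^{(r)}$ generate the Yangian $Y(\g)$. Both $y_r$ and $\tau_{ij}^{(r)}$ have degree at most $r-1$, and a bar denotes their classes in that degree.

\begin{thrm}[{\cite[Theorems 3.1, 3.6 and proof of Corollary 3.10]{AMR}}]\label{T:AMR}
The $y_r$ generate a polynomial algebra $Z=\C[y_1,y_2,\ldots]$, and
\[
X(\g)=Z\ot Y(\g),\qquad \gr X(\g)=\C[\bar y_1,\bar y_2,\ldots]\ot\gr Y(\g),
\]
where the $\bar y_r$ are algebraically independent. The assignment $\bar\tau^{(r)}_{ij}\mapsto-F_{ji}\,x^{r-1}$ identifies $\gr Y(\g)$ with the enveloping algebra $\U\g[x]$.
\end{thrm}

Our $y_r$ differ from those of \cite{AMR} by a triangular substitution with the same leading terms. We have also composed their identification with the automorphism $F_{ij}\mapsto-F_{ji}$ of $\g$, so that
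\begin{equation}\label{Tbar}
\langle A,\bar\T^{(r)}\rangle=\tfrac12(A-A^t)\,x^{r-1}\qquad\text{for all } A\in\End\C^N.
\end{equation}
We write $\Zev=\C[y_2,y_4,\ldots]$ and $\Zodd=\C[y_1,y_3,\ldots]$.

\section{Twisted Yangians}

\subsection{Symmetric pairs}\label{S:pairs}

Fix any complex matrix $\G$ with $\G^2=I$ and $\G^t=\epsilon\,\G$, where $\epsilon\in\{1,-1\}$. The maps $A\mapsto-A^t$ and $\rho:A\mapsto\G A\G$ are commuting involutions of $\End\C^N$ which preserve the form $\langle\cdot,\cdot\rangle$. Hence this form is non-degenerate on each space
\[
\g_k=\{F\in\g\,|\,\rho(F)=(-1)^kF\},
\]
and the orthogonal projection onto $\g_k$ is $\pi_k(A)=\frac14(1+(-1)^k\rho)(A-A^t)$. The twisted current algebra is $\g[x]^\rho=\bigoplus_{k\ge0}\g_kx^k$. Set
\begin{equation}\label{G(u)}
a=\tfrac14\tr\G,\qquad \G(u)=\frac{u\,\G-a}{u-a},\qquad\text{so that}\quad\G(u)\,\G(-u)=I.
\end{equation}

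The representatives chosen in \cite[Section 3.1]{GR} are:
\begin{itemize}[itemsep=0ex]
\item BCD0: $\G=I$.
\item CI and DIII: $\G=\sum_i\mathrm{sign}(i)E_{ii}$.
\item CII: $\G=\sum_{|i|>m}E_{ii}-\sum_{|i|\le m}E_{ii}$, where $0<m\le n/2$.
\item BDI: $\G=\sum_{|i|\le m}E_{ii}+\sum_{|i|>m}E_{i,-i}$, where $0\le m<n$.
\end{itemize}
For these, \eqref{G(u)} gives the matrices of both kinds in \cite[Definition 3.1]{GR}. They are all symmetric in the ordinary sense, so the automorphism $F_{ij}\mapsto-F_{ji}$ preserves $\g[x]^\rho$.

\subsection{Generators and their leading terms}

\begin{defn}[\cite{GR}]
The subalgebras $\Xtw\subset X(\g)$ and $\tY\subset Y(\g)$ are generated by the coefficients $s_{ij}^{(r)}$ and $\sigma_{ij}^{(r)}$, respectively, of the entries of
\[
S(u)=T(u-\ka/2)\,\G(u)\,T^t(\ka/2-u),\qquad \Sigma(u)=\T(u-\ka/2)\,\G(u)\,\T^t(\ka/2-u).
\]
The twisted Yangian $\Ytw$ is $\Xtw$ modulo the relation $S(u)\,S(-u)=I$.
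\end{defn}

With $L(u)=\T(u-\ka/2)$ we have $L^t(\ka-u)=L(-u)^{-1}$, and therefore
\begin{equation}\label{Sigma}
\Sigma(u)=L(u)\,\G(u)\,L^t(\ka-u)=L(u)\,\G(u)\,L(-u)^{-1},\qquad \Sigma(u)\,\Sigma(-u)=I.
\end{equation}
We will use the two central series
\begin{equation}\label{fq}
f(u)=\exp\sum_{r\ge1}2y_r(u-\ka/2)^{-r},\qquad q(u)=\exp\sum_{r\text{ even}}2y_r(u-\ka/2)^{-r}.
\end{equation}
Since $q(u)=y(u-\ka/2)\,y(\ka/2-u)$, we have $S(u)=q(u)\,\Sigma(u)$.

\begin{lemma}\label{L:lead}
Let $h(u)=\exp\sum_{r\ge1} h_r(u-\ka/2)^{-r}$ be one of $1$, $q(u)$, $f(u)$, and let $A\in\End\C^N$. The coefficient of $u^{-r}$ in $\langle A,(h(u)\Sigma(u)-\G(u))\,\G\rangle$ has degree at most $r-1$, and its class in that degree is
\[
2\,\pi_{r-1}(A)\,x^{r-1}-\tfrac12\tr(A)\,\bar h_r.
\]
\end{lemma}

\begin{proof}
The coefficient is a linear combination of non-empty products of elements $h_k$ and $\tau_{ij}^{(k)}$ whose indices $k$ add up to at most $r$. Such a product has degree at most $r-2$, unless it is a single factor with $k=r$. By \eqref{Sigma}, these single factors contribute $\langle A,\,h_rI+\T^{(r)}-(-1)^r\G\T^{(r)}\G\rangle$. Now apply \eqref{Tbar}.
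\end{proof}

\section{Reflection algebras}

For a matrix series $A(u)$, put
\[
\widehat A(u)=A^t(u)\mp\frac{A(u)}{2u-\ka}+\frac{\tr A(u)}{2u-2\ka}\,I,\qquad\text{and let}\qquad p(u)=\epsilon\mp\frac1{2u-\ka}+\frac{\tr\G(u)}{2u-2\ka}.
\]
The series $p(u)$ is invertible, and \eqref{PQ} gives
\begin{equation}\label{hat}
R(2u-\ka)\,A_1(u)\,Q=\widehat A_2(u)\,Q,\qquad Q\,A_1(u)\,R(2u-\ka)=Q\,\widehat A_2(u).
\end{equation}

\begin{defn}[\cite{GR}]
The extended reflection algebra $\XB$ is generated by the entries $\x^{(r)}_{ij}$ of the coefficients of $\X(u)=\G+\sum_{r\ge1}\X^{(r)}u^{-r}$, subject to the reflection equation
\begin{equation}\label{RE}
R(u-v)\,\X_1(u)\,R(u+v)\,\X_2(v)=\X_2(v)\,R(u+v)\,\X_1(u)\,R(u-v).
\end{equation}
The reflection algebra $\B$ is its quotient by the symmetry relation
\begin{equation}\label{Sym}
\widehat\X(u)=p(u)\,\X(\ka-u).
\end{equation}
The image of $\X(u)$ in $\B$ is denoted by $\mathsf S(u)$, and $\UB$ is $\B$ modulo the relation $\mathsf S(u)\,\mathsf S(-u)=I$.
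\end{defn}

Relation \eqref{Sym} is \cite[(4.2)]{GR} with the terms in $\X(\ka-u)$ collected on one side.

\subsection{Two solutions of the defining equations}

Numerical solutions of \eqref{RE} of the form \eqref{G(u)} are known from \cite{MaSho,AACDFR}. For them, the reflection equation can be deduced from the symmetry relation by the classical method of comparing residues.

\begin{lemma}\label{L:G}
The matrix $\G(u)$ satisfies \eqref{Sym} and \eqref{RE}.
\end{lemma}

\begin{proof}
If $a=0$, both sides of \eqref{Sym} equal $(\epsilon\mp(2u-\ka)^{-1})\,\G$. If $a\neq0$, then $\epsilon=1$ because $\tr\G^t=\tr\G$. From $N=2\ka\pm2$ we get $\tr\G(u)=2a\,(2u-\ka\mp1)/(u-a)$, so
\[
\widehat\G(u)=\frac{2u-\ka\mp1}{u-a}\left(\frac{u\,\G-a}{2u-\ka}+\frac a{u-\ka}\right)
=\frac{u\,(2u-\ka\mp1)}{(u-a)(2u-\ka)(u-\ka)}\,\big((u-\ka)\,\G+a\big).
\]
Replacing $\G$ by $1$ in these two expressions, with $a$ unchanged, gives $p(u)$. Hence $\widehat\G(u)/p(u)=\G(\ka-u)$, which is \eqref{Sym}.

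Now fix a generic $u\in\C$ and put $K(v)=v\,\G-a$. We must show that the rational function
\[
D(v)=R(u-v)\,\G_1(u)\,R(u+v)\,K_2(v)-K_2(v)\,R(u+v)\,\G_1(u)\,R(u-v)
\]
is zero. It has at most simple poles, at the four points $u$, $\ka-u$, $-u$ and $u-\ka$. The residue at $v=u$ is
\[
P\,\G_1(u)\,R(2u)\,K_2(u)-K_2(u)\,R(2u)\,\G_1(u)\,P.
\]
It vanishes because $K(u)$ is a multiple of $\G(u)$ and $P$ commutes with $R(2u)$. By \eqref{hat}, the residue at $v=\ka-u$ is
\[
\widehat\G_2(u)\,Q\,K_2(\ka-u)-K_2(\ka-u)\,Q\,\widehat\G_2(u).
\]
It vanishes because $\widehat\G(u)$ is a multiple of $K(\ka-u)$. Since $K(v)K(-v)=(a^2-v^2)I$, we have
\[
K_2(-v)\,D(v)\,K_2(-v)=(v^2-a^2)\,D(-v),
\]
so $D$ is regular at the other two points as well. Thus $D$ is a polynomial. It is constant, since $D(v)/v\to[\G_1(u),\G_2]=0$ as $v\to\infty$. Finally $D(0)=0$, since $K(0)$ is a scalar matrix.
\end{proof}

The next lemma is known and we include its proof for completeness. The first half is Sklyanin's argument \cite{Sk}, and the second is adapted from \cite[Section 6]{MNO} and \cite[Lemma 5.2]{GR}.

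\begin{lemma}\label{L:Sigma}
The matrix $\Sigma(u)$ satisfies \eqref{RE} and \eqref{Sym}.
\end{lemma}

\begin{proof}
Write $R=R(u-v)$, $R'=R(u+v)$ and $L^*(u)=L(-u)^{-1}$. In the next two displays $L_1,L_1^*$ have argument $u$ and $L_2,L_2^*$ have argument $v$. Relation \eqref{RTT} for $L$ and its conjugate by $P$ give
\[
RL_1L_2=L_2L_1R,\qquad L_1^*R'L_2=L_2R'L_1^*,\qquad L_2^*R'L_1=L_1R'L_2^*,\qquad L_2^*L_1^*R=RL_1^*L_2^*.
\]
The first two identities transform the left side of \eqref{RE} for $\Sigma(u)$, and the last two the right side, into
\[
L_2L_1\,\big(R\,\G_1(u)\,R'\,\G_2(v)\big)\,L_1^*L_2^*\qquad\text{and}\qquad L_2L_1\,\big(\G_2(v)\,R'\,\G_1(u)\,R\big)\,L_1^*L_2^*.
\]
These agree by Lemma \ref{L:G}. Next, by \eqref{PQ}, \eqref{RTT}, \eqref{Sigma} and the same lemma,
\begin{align*}
R(2u-\ka)\,\Sigma_1(u)\,Q&=R(2u-\ka)\,L_1(u)\,L_2(\ka-u)\,\G_1(u)\,Q\\
&=L_2(\ka-u)\,L_1(u)\,R(2u-\ka)\,\G_1(u)\,Q\\
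&=p(u)\,L_2(\ka-u)\,\G_2(\ka-u)\,L_1(u)\,Q=p(u)\,\Sigma_2(\ka-u)\,Q.
\end{align*}
In view of \eqref{hat}, this is \eqref{Sym}.
\end{proof}

\subsection{Isomorphisms with twisted Yangians}

For $F\in\End\C^N$, define $\x_r(F)\in\XB$ by
\[
\sum_{r\ge1}\x_r(F)\,u^{-r}=\langle F,(\X(u)-\G(u))\,\G\rangle.
\]
Let $\mathcal M$ be the family of elements $\x_r(F)$, where $r\ge1$ and $F$ runs over $I$ and a basis of $\g_{r-1}$. Fix a total order on this family. The following proposition is the main step.

\begin{prop}\label{P:span}
The ordered monomials in $\mathcal M$ span $\XB$.
\end{prop}

\begin{proof}
Give $\x^{(r)}_{ij}$ \emph{weight} $r$, and let $W_r$ be the span of the words of weight at most $r$, including $1$. When expanded in powers of $u^{-1}$, the matrices $R(u-v)-I$ and $R(u+v)-I$ contain only monomials of negative total degree in $u,v$. The coefficient of $u^{-r}v^{-s}$ in \eqref{RE} therefore shows that $[\x^{(r)}_{ij},\x^{(s)}_{kl}]\in W_{r+s-1}$. So the graded algebra $\bigoplus_r W_r/W_{r-1}$ is commutative, and it suffices to show that the classes of the elements of $\mathcal M$ generate it.

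Let $W_r'\subset W_r$ be the span of the words containing no letter of weight $r$. By induction on $r$, it is enough to prove that the $\x_r(F)$ with $F\in\C I\oplus\g_{r-1}$ span $W_r/W'_r$. Let $\lambda$ be a linear functional on $W_r/W_r'$ which vanishes on them. Applying $\lambda$ entrywise, we get a complex matrix $B=\lambda(\X^{(r)})$. We must show that $B=0$.

Let $(b,E)$ be $(0,P)$ or $(\ka,Q)$. Clear the denominators in \eqref{RE}, set $v=b-u$ and cancel the scalar factor. This gives
\[
R(2u-b)\,\X_1(u)\,E\,\X_2(b-u)=\X_2(b-u)\,E\,\X_1(u)\,R(2u-b).
\]
Apply $\lambda$ to the coefficient of $u^{-r}$. Only the terms containing $\X^{(r)}$ survive:
\[
B_1E\,\G_2+(-1)^r\G_1E\,B_2=(-1)^rB_2E\,\G_1+\G_2E\,B_1.
\]
Multiply by $\G_2$ on the left and by $\G_1$ on the right. By \eqref{PQ}, $\G_1\G_2$ commutes with $P$ and $Q$, so the result is
\begin{equation}\label{lin}
[A_1+A_2',\,P]=[A_1+A_2',\,Q]=0,\qquad\text{where}\quad A=B\G,\quad A'=(-1)^{r-1}\rho(A).
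\end{equation}

By the choice of $\lambda$, the matrix $A$ is orthogonal to $I$ and to $\g_{r-1}$. In particular $A$ and $A'$ are traceless. The first equation in \eqref{lin} says that $(A-A')_1=(A-A')_2$. So $A-A'$ is a scalar matrix, and hence $A=A'$. The second equation and \eqref{PQ} then give
\[
N(A^t+A)_2\,Q=(A_1+A_2)\,Q^2=Q\,(A_1+A_2)\,Q=2\tr(A)\,Q=0,
\]
so $A^t=-A$. These two conclusions mean that $A\in\g_{r-1}$. As $A$ is also orthogonal to $\g_{r-1}$, it is zero, and so is $B$.
\end{proof}

\begin{thrm}\label{T:XB}
The assignment $\X(u)\mapsto f(u)\,\Sigma(u)$ defines an isomorphism
\[
\Phi:\XB\longrightarrow Z\ot\tY\subset X(\g).
\]
Moreover, $\gr\tY$ is the subalgebra $\U\g[x]^\rho$ of $\gr Y(\g)=\U\g[x]$.
\end{thrm}

\begin{proof}
The homomorphism $\Phi$ exists by Lemma \ref{L:Sigma}, because $f(u)$ is central. By Lemma \ref{L:lead}, the leading term of $\Phi(\x_r(I))$ is $-N\bar y_r$, and that of $\Phi(\x_r(F))$ is $2Fx^{r-1}$ for $0\ne F\in\g_{r-1}$. So $\Phi$ sends the ordered monomials in $\mathcal M$ to elements whose leading terms form a Poincar\'e--Birkhoff--Witt basis of $\C[\bar y_1,\bar y_2,\ldots]\ot\U\g[x]^\rho$. These monomials span $\XB$. Hence $\Phi$ is injective and
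\begin{equation}\label{grIm}
\gr\,(\mathrm{Im}\,\Phi)=\C[\bar y_1,\bar y_2,\ldots]\ot\U\g[x]^\rho.
\end{equation}

Put $M(u)=f(u)\,\Sigma(u)$. By \eqref{Sigma} and Lemma \ref{L:Sigma},
\begin{equation}\label{M}
M(u)\,M(-u)=f(u)f(-u)\,I,\qquad\widehat M(u)=c(u)\,p(u)\,M(\ka-u),
\end{equation}
where
\begin{equation}\label{c}
c(u)=\frac{f(u)}{f(\ka-u)}=\exp\sum_{r\text{ odd}}4y_r(u-\ka/2)^{-r}.
\end{equation}
The matrix $p(u)M(\ka-u)$ has constant term $\epsilon\,\G$, so it is invertible over $\mathrm{Im}\,\Phi$. Thus $\mathrm{Im}\,\Phi$ contains the coefficients of $f(u)f(-u)$ and of $c(u)$, and hence those of
\[
f(u)f(-u)\,c(u+\ka)=f(u)f(u+\ka).
\]
The coefficient of $u^{-r}$ here is $4y_r$ plus a polynomial in $y_1,\ldots,y_{r-1}$. So $\mathrm{Im}\,\Phi$ contains $Z$, and then also the coefficients of $\Sigma(u)=f(u)^{-1}M(u)$. This proves surjectivity.

By Theorem \ref{T:AMR}, the left side of \eqref{grIm} is now $\C[\bar y_1,\bar y_2,\ldots]\ot\gr\tY$, which gives the last assertion.
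\end{proof}

By \eqref{Sigma} and \eqref{fq}, $S(u)\,S(-u)=w(u)\,I$ for the even series
\begin{equation}\label{w}
w(u)=q(u)\,q(-u)=\exp\sum_{r\text{ even}}2y_r\big((u-\ka/2)^{-r}+(u+\ka/2)^{-r}\big).
\end{equation}
For even $r\ge2$, its coefficient $w_r$ is $4y_r$ plus a polynomial in $y_2,y_4,\ldots,y_{r-2}$ without constant term. Hence $w_2,w_4,\ldots$ are algebraically independent generators of $\Zev$, and they generate the same ideal as $y_2,y_4,\ldots$.

\begin{thrm}\label{T:iso}
We have $\Xtw=\C[w_2,w_4,\ldots]\ot\tY$, and $\mathsf S(u)\mapsto S(u)$ defines isomorphisms
\[
\B\cong\Xtw,\qquad\UB\cong\Ytw.
\]
The quotient map $\Xtw\to\Ytw$ restricts to an isomorphism $\tY\cong\Ytw$.
\end{thrm}

\begin{proof}
By \eqref{M}, $\Phi$ turns the symmetry relation into $c(u)=1$. By \eqref{c}, this means $y_1=y_3=\cdots=0$. Setting these variables to zero sends $M(u)$ to $q(u)\,\Sigma(u)=S(u)$. So $\mathsf S(u)\mapsto S(u)$ is an isomorphism of $\B$ onto $\Zev\ot\tY$, and its image is $\Xtw$ by definition. On both sides the unitarity relation now reads $y_2=y_4=\cdots=0$, which gives the remaining assertions.
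\end{proof}

\subsection{Poincar\'e--Birkhoff--Witt bases}

For each $r\ge1$, choose a set $J_r$ of positions such that the entries $B_{ij}$, $(i,j)\in J_r$, are linear coordinates on the space of matrices $B\in\g_{r-1}\G$.

\begin{thrm}\label{T:PBW}
For any total order, the ordered monomials in the elements $\sigma_{ij}^{(r)}$ with $r\ge1$ and $(i,j)\in J_r$ form a basis of $\tY$. Likewise, the ordered monomials in $w_2,w_4,\ldots$ and the $s_{ij}^{(r)}$ with $r\ge 1$ and $(i,j)\in J_r$ form a basis of $\Xtw$.
\end{thrm}

\begin{proof}
Adding constants to the generators changes the ordered monomials by a unitriangular substitution, so we may ignore constants. For $A=-2\,\G E_{ji}$ and any matrix $C$ we have $\langle A,C\rangle=(C\G)_{ij}$. By Lemma \ref{L:lead}, the class of $\sigma^{(r)}_{ij}$ is therefore $2\pi_{r-1}(A)\,x^{r-1}$, and $\pi_{r-1}(A)$ represents the functional $F\mapsto(F\G)_{ij}$ on $\g_{r-1}$. So the classes with $(i,j)\in J_r$ form a basis of $\g_{r-1}x^{r-1}$. The first claim now follows from $\gr\tY=\U\g[x]^\rho$.

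By the same lemma, the classes of $s^{(r)}_{ij}$ and $\sigma^{(r)}_{ij}$ agree for odd $r$, and differ by a multiple of $\bar w_r=4\bar y_r$ for even $r$. The second claim follows, since $\gr\Xtw=\C[\bar y_2,\bar y_4,\ldots]\ot\U\g[x]^\rho$ by Theorems \ref{T:XB} and \ref{T:iso}.
\end{proof}

The index sets of \cite[Theorem 3.2]{GR} are obtained as follows. If $\G=\mathrm{diag}(g_i)$, multiplication by $\G$ only changes the signs of entries. So $J_r$ can be taken to consist of the $(i,j)$ with $g_ig_j=(-1)^{r-1}$ and with $i+j>0$ for $\mathfrak{so}_N$, or $i+j\ge0$ for $\mathfrak{sp}_N$.

For the matrix of type BDI in Section \ref{S:pairs}, put $i^*=i$ if $|i|\le m$ and $i^*=-i$ otherwise. The space $\g_{r-1}\G$ is defined by $B_{-j,-i}=(-1)^rB_{ij}$ and $B_{i^*j^*}=(-1)^{r-1}B_{ij}$. These equations link positions in orbits of size at most four. Taking one position from each orbit on which they do not force $B$ to vanish, we get:
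\begin{itemize}[itemsep=0ex]
\item for all $r$, the $(i,j)$ with $0\le i\le m<j$, or $0<j\le m<i$, or $i>|j|>m$;
\item for odd $r$, also those with $|i|,|j|\le m$ and $i+j>0$;
\item for even $r$, also those with $i=-j>m$.
\end{itemize}

\subsection{The centre}

We adapt the standard argument for current algebras \cite[Proposition 2.12]{MNO}. Its twisted version \cite[Lemma 2.8.1]{Mo} assumes that $\g$ has no non-zero $\g_0$-invariants, which fails for some pairs. Commuting with both $\g_1x$ and $\g_2x^2$ removes that assumption.

\begin{prop}\label{P:centre}
The only central elements of $\U\g[x]^\rho$ are the scalars.
\end{prop}

\begin{proof}
A non-scalar central element has as its principal symbol a non-constant invariant $\zeta$ in the symmetric algebra of $\g[x]^\rho$. Let $\mathcal S_l$ be the symmetric algebra of $\bigoplus_{j\le l}\g_jx^j$, and take the least $l\ge 0$ with $\zeta\in\mathcal S_l$. Choose a basis $\{F_\alpha\}$ of $\g_l$, and let $\zeta_\alpha\in\mathcal S_l$ be the partial derivative of $\zeta$ with respect to the variable $F_\alpha x^l$. For $k\in\{1,2\}$ and $F\in\g_k$,
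\[
0=\mathrm{ad}(Fx^k)\,\zeta\equiv\sum_\alpha\zeta_\alpha\cdot[F,F_\alpha]\,x^{l+k}\pmod{\mathcal S_{l+k-1}}.
\]
The variables from $\g_{l+k}x^{l+k}$ do not occur in $\mathcal S_{l+k-1}$. Hence $\sum_\alpha\zeta_\alpha\ot[F,F_\alpha]=0$ in $\mathcal S_l\ot\g$, for every $F$ in $\g_1+\g_2=\g$. Since $\g$ has zero centre, all $\zeta_\alpha$ vanish. This contradicts the choice of $\zeta$ and $l$.
\end{proof}

\begin{thrm}\label{T:centre}
The algebra $\Ytw\cong\UB$ has trivial centre. The centre of $\Xtw\cong\B$ is the polynomial algebra $\C[w_2,w_4,\ldots]$, and the centre of $\XB$ is $\Phi^{-1}(Z)$.
\end{thrm}

\begin{proof}
The leading term of a central element of $\tY$ is central in $\U\g[x]^\rho$. By Proposition \ref{P:centre}, the element has degree zero and is a scalar. Now use the tensor product decompositions in Theorems \ref{T:XB} and \ref{T:iso}.
\end{proof}

\section{The quantum contraction}

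It remains to identify the two series of \cite[Section 5]{GR}. They are defined in $\XB$ and $\B$, respectively, by
\begin{align*}
\X_2(\ka-u)^{-1}R(2u-\ka)\,\X_1(u)\,Q&=p(u)\,\mathsf c(u)\,Q,\\
\mathsf S_2(u-\ka)\,R(2u-\ka)\,\mathsf S_1(-u)^{-1}Q&=p(u)\,\mathsf d(u)\,Q.
\end{align*}

\begin{thrm}\label{T:cd}
Such series exist and are central. The relation $\mathsf c(u)=1$ is equivalent to the symmetry relation. The algebra generated by the coefficients of $\mathsf c(u)$ is the polynomial algebra $\C[\mathsf c_1,\mathsf c_3,\ldots]$, and
\[
\XB\cong\C[\mathsf c_1,\mathsf c_3,\ldots]\ot\B,
\]
where the second factor is generated by the coefficients of $\mathsf c(u)^{-1/2}\X(u)$. The coefficients of $\mathsf d(u)$ generate the centre of $\B$.
\end{thrm}

\begin{proof}
Identify $\X(u)$ with $M(u)$ and $\mathsf S(u)$ with $S(u)$. By \eqref{hat} and \eqref{M}, the first identity holds with $\mathsf c(u)=c(u)$, and $c(u)=1$ is the symmetry relation. By \eqref{c}, the coefficients of $c(u)$ lie in $\Zodd$ and the odd ones generate it freely. Also $c(u)^{-1/2}M(u)=S(u)$, so the decomposition is $Z\ot\tY=\Zodd\ot\Xtw$.

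By \eqref{Sigma}, \eqref{hat} and Lemma \ref{L:Sigma}, the second identity holds with $\mathsf d(u)=q(u-\ka)/q(-u)$. Thus
\[
\log\mathsf d(u)=\sum_{r\text{ even}}2y_r\big((u-3\ka/2)^{-r}-(u+\ka/2)^{-r}\big).
\]
For even $r$, the coefficient of $u^{-r-1}$ is $4r\ka\,y_r$ plus a linear combination of $y_2,y_4,\ldots,y_{r-2}$. Since $\ka\ne0$, the coefficients of $\mathsf d(u)$ generate $\Zev$, which is the centre by Theorem \ref{T:centre}.
\end{proof}

\begin{thebibliography}{AACDFR}
\small

\bibitem[AACDFR]{AACDFR} D.~Arnaudon, J.~Avan, N.~Cramp\'e, A.~Doikou, L.~Frappat, E.~Ragoucy, \emph{Classification of reflection matrices related to (super) Yangians and application to open spin chain models}, Nuclear Phys. B \textbf{668} (2003), 469--505.

\bibitem[AACFR]{AACFR} D.~Arnaudon, J.~Avan, N.~Cramp\'e, L.~Frappat, E.~Ragoucy, \emph{$R$-matrix presentation for super-Yangians $Y(osp(m|2n))$}, J. Math. Phys. \textbf{44} (2003), 302--308.

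\bibitem[AMR]{AMR} D.~Arnaudon, A.~Molev, E.~Ragoucy, \emph{On the $R$-matrix realization of Yangians and their representations}, Ann. Henri Poincar\'e \textbf{7} (2006), 1269--1325. arXiv:math/0511481.

\bibitem[GR]{GR} N.~Guay, V.~Regelskis, \emph{Twisted Yangians for symmetric pairs of types B, C, D}, Math. Z. \textbf{284} (2016), 131--166. arXiv:1407.5247.

\bibitem[GRW]{GRW} N.~Guay, V.~Regelskis, C.~Wendlandt, \emph{Representations of twisted Yangians of types B, C, D: I}, Selecta Math. \textbf{23} (2017), 2071--2156.

\bibitem[Lu]{Lu} K.~Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[MS]{MaSho} N.~MacKay, B.~Short, \emph{Boundary scattering, symmetric spaces and the principal chiral model on the half-line}, Comm. Math. Phys. \textbf{233} (2003), 313--354.

\bibitem[Mo]{Mo} A.~Molev, \emph{Yangians and classical Lie algebras}, Math. Surveys Monogr. \textbf{143}, Amer. Math. Soc., 2007.

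\bibitem[MNO]{MNO} A.~Molev, M.~Nazarov, G.~Olshanskii, \emph{Yangians and classical Lie algebras}, Russian Math. Surveys \textbf{51} (1996), 205--282.

\bibitem[MR]{MoRa} A.~Molev, E.~Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. \textbf{14} (2002), 317--342.

\bibitem[Ol]{Ol} G.~Olshanskii, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, in: Quantum Groups, Lecture Notes in Math. \textbf{1510}, Springer, 1992, 104--119.

\bibitem[Re]{Re} V.~Regelskis, \emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current relations}, arXiv:2607.14692.

\bibitem[Sk]{Sk} E.~Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[We]{We} C.~Wendlandt, \emph{The $R$-matrix presentation for the Yangian of a simple Lie algebra}, Comm. Math. Phys. \textbf{363} (2018), 289--332.

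\end{thebibliography}

\end{document}
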